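\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\w}{\omega}
\newcommand{\W}{\omega^{\omega\cdot 2}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\up}{\mathbin{\nearrow}}

\title{The ordinal Ramsey numbers of $\omega^{\omega\cdot 2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordinal Ramsey number $R(\alpha,m)$ is the least ordinal $\gamma$ such that every graph on $\gamma$ has an independent set of order type $\alpha$ or a clique of size $m$. We determine the triangle Ramsey number of $\W$, namely, $R(\W,3)=\w^{\w\cdot3}$. Thus the bound $\w^{\w\cdot 4}$ given by the Erd\H{o}s--Milner theorem is not sharp. More generally, we prove $\w^{\w\cdot k}\to(\W,F_{k+1})^2$, where $F_k$ is the $k$-th Fibonacci number, and we show that $R(\W,4)=R(\W,5)=\w^{\w\cdot4}$.
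\end{abstract}

\section{Introduction}

By Ramsey's theorem, an infinite triangle-free graph has an infinite independent set. When the vertices are well ordered, one may also prescribe the order type of this set. Following Erd\H{o}s and Rado~\cite{ER}, we write $\gamma\to(\alpha,m)^2$ if every graph on $\gamma$ has an independent set of order type $\alpha$ or a clique with $m$ vertices. A basic problem of the partition calculus is the following.
\begin{quote}
\it Given a countable ordinal $\alpha$ and a finite $m$, what is the least ordinal $\gamma=R(\alpha,m)$ such that $\gamma\to(\alpha,m)^2$?
\end{quote}
See Hajnal and Larson~\cite{HL} for a survey.

In this paper, we study $\alpha=\W$. This is the first power of $\w$ with a limit exponent after $\w^\w$, which is the subject of Chang's theorem. The classical results recalled below give
\[
\W<R(\W,3)\le\w^{\w\cdot4},
\]
and we know of no better published bounds. We prove that the exact value is $\w^{\w\cdot3}$, and we also find the exact values for $m=4$ and $m=5$ (Corollary~\ref{cor:main}). For $m\ge6$ we obtain bounds only.

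\subsection{Ordinal Ramsey numbers}

The general upper bound is due to Erd\H{o}s and Milner.

\begin{thm}[Erd\H{o}s and Milner~\cite{EM}]\label{thm:EM}
For every countable $\mu$ and finite $h$, $\w^{1+\mu\cdot h}\to(\w^{1+\mu},2^h)^2$.
\end{thm}

Nosal~\cite{No79} showed that this bound is sharp for $\w^n$ when $5\le n<\w$. She also solved the case of $\w^3$, where it is not sharp.

\begin{thm}[Nosal~\cite{No74}, see also~\cite{HL}]\label{thm:Nosal}
For $1\le h<\w$, $\w^{2+h}\to(\w^3,2^h)^2$ and $\w^{2+h}\not\to(\w^3,2^h+1)^2$.
\end{thm}

For a graph on $\w^{\w\cdot k}$ with no independent set of type $\W$, Theorem~\ref{thm:EM} yields a clique of size $2^{\lfloor k/2\rfloor}$. We raise the base of this exponential from $\sqrt2$ to the golden ratio.

\subsection{Partition ordinals and games}

An ordinal $\alpha$ with $R(\alpha,3)=\alpha$ is called a partition ordinal. Specker~\cite{Sp} proved that $\w^2$ is one and that $\w^3$ is not. Chang~\cite{Ch} proved that $\w^\w$ is one. Galvin and Larson~\cite{GL} showed that a countable partition ordinal above $\w^2$ has the form $\w^{\w^\beta}$, so $\W$ is not a partition ordinal. Further results are due to Darby~\cite{Da} and Schipperus~\cite{Sc}.

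Our proof draws on several ideas from this line of work. The coding of ordinals by increasing sequences, and the classification of pairs by their interleaving, come from Larson's proof of Chang's theorem~\cite{La}. The games of Section~\ref{sec:games} are an ultrafilter variant of the Architect--Builder game of Schipperus~\cite{Sc}, who also builds triangles from three simultaneous plays. Schedules with three cursors are considered in~\cite{TC} in connection with $\w^{\w^3}$. The new points are the following. A winning strategy which interrupts the second segments of both vertices can be played around a triangle. A winning strategy which does not do so leaves one more segment free for an induction. The second alternative produces the Fibonacci recurrence.

\subsection{Notation}

We let $F_1=F_2=1$ and $F_{k+1}=F_k+F_{k-1}$. For sets of integers, $I<J$ means that each element of $I$ is below each element of $J$. A sequence counts as an extension of itself. Throughout, $\cU$ is a fixed nonprincipal ultrafilter on $\w$.

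\subsection{Structure of this paper}

Our aim is the following theorem.

\begin{theorem*}
For every $m\ge2$ there is an integer $k(m)$ such that $R(\W,m)=\w^{\w\cdot k(m)}$, and
\[
1+\log_2m\le k(m)\le\min\{k: F_{k+1}\ge m\}.
\]
Moreover, $k(3)=3$ and $k(4)=k(5)=4$.
\end{theorem*}

In Section~\ref{sec:large}, we represent $\w^{\w\cdot k}$ by large finite sets and describe its subsets of type $\W$. In Section~\ref{sec:games}, we show that a graph without large cliques has an independent set of this type unless Architect wins certain games. Section~\ref{sec:upper} turns his winning strategies into cliques, which gives the upper bound. The lower bounds are proved in Section~\ref{sec:lower}. The only results that we use without proof are Theorems~\ref{thm:EM} and~\ref{thm:Nosal}.

\section{Largeness and order types}\label{sec:large}

\begin{defi}
A \emph{segment} is a strictly increasing sequence $(N,x_1,\dots,x_N)$ of positive integers. We call $N$ its \emph{header} and $x_l$ its \emph{leaf at position $l$}. Let $V_k$ be the set of strictly increasing sequences which are concatenations of $k$ segments, ordered lexicographically. The elements of $V_k$ are \emph{vertices}, and their initial parts are \emph{nodes}.
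\end{defi}

Thus the vertices are the minimal $\w\cdot k$-large sets of positive integers, in the sense of Ketonen and Solovay~\cite{KS}. The tree of nodes is well founded. The \emph{rank} of the empty node is $\w\cdot k$. A node which ends in its $j$-th segment, with $l$ leaves of that segment still missing, has rank $\w\cdot(k-j)+l$.

\begin{lem}\label{lem:type}
Consider a tree of extensions of a node of rank $\rho$, in which every node that is not a vertex has infinitely many immediate successors. Its vertices have order type $\w^\rho$. In particular, $V_k$ has order type $\w^{\w\cdot k}$.
\end{lem}
\begin{proof}
We use induction on $\rho$. If $\rho=0$, the node is a vertex. If $\rho=\rho'+1$, all immediate successors have rank $\rho'$. If $\rho$ is a limit, their ranks increase to $\rho$. In the last two cases the corresponding order types add up to $\w^\rho$.
\end{proof}

The next lemma is used only for the lower bounds. For a set $\cN$ of nodes, let $D(\cN)$ be the set of nodes which have proper extensions in $\cN$ with arbitrarily large first new entry. Let $D_j(\cN)$ consist of the members of $D(\cN)$ which end in their $j$-th segment. These operators preserve finite unions. Also, $D_j(\cN)\subseteq D_j(\cN')$ whenever each node of $\cN$ has an extension in $\cN'$.

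\begin{lem}\label{lem:structure}
If $X\subseteq V_k$ has order type at least $\W$, then there are $i<j\le k$ such that the $i$-th header is unbounded on $D_iD_jD_j(X)$.
\end{lem}
\begin{proof}
Let $\cT_\alpha$ be the set of nodes whose extensions in $X$ have order type at least $\w^\alpha$. Every node of $\cT_{\alpha+1}$ extends to a maximal node $\tau$ of $\cT_{\alpha+1}$. Infinitely many immediate successors of $\tau$ lie in $\cT_\alpha$. Indeed, otherwise the type above $\tau$ would be at most a finite sum of ordinals below $\w^{\alpha+1}$, followed by $\w^\alpha$. Hence $\tau\in D(\cT_\alpha)$. By iteration we obtain the following.
\begin{itemize}
\item[$(*)$] For every $l$, each node of $\cT_{\alpha+\w}$ has an extension in $D_{j_1}\cdots D_{j_l}(\cT_\alpha)$ for some $j_1\le\dots\le j_l$.
\end{itemize}
Such an extension begins a chain of $l$ distinct nodes ending in the segments $j_1,\dots,j_l$. At most $N+1$ of them can end in a segment with header $N$.

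Let $\tau\in\cT_\w$ end in its $i$-th segment, and apply $(*)$ with $\alpha=0$ and $l$ large. Some $j>i$ then occurs twice among the indices, so $\tau$ has an extension in $D_jD_j(X)$. Thus every nonempty node of $\cT_\w$ belongs to one of the sets
\[
\cN_j=\{\tau:\tau\text{ ends before its $j$-th segment and has an extension in }D_jD_j(X)\}.
\]
Now apply $(*)$ to the empty node, with $\alpha=\w$ and $l=kt$. Some set $D_{i_1}\cdots D_{i_l}(\cN_j)$ is nonempty, and some $i<j$ occurs at least $t$ times among the indices. This gives a node of $D_i(\cN_j)\subseteq D_iD_jD_j(X)$ whose $i$-th header is at least $t-1$. One pair $(i,j)$ serves for infinitely many $t$.
\end{proof}

\section{Games and independent sets}\label{sec:games}

Fix $k\ge2$ and a graph $G$ on $V_k$. In the games below, two players, Architect and Builder, produce vertices $S$ and $T$. Architect wins if $S$ and $T$ are adjacent.

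Each vertex receives a finite set of \emph{labels} for its first segment and another for its second segment. A label is a position smaller than the header of the segment. The vertex is cut into \emph{pieces} after the leaves at these positions, and the pieces of $S$ and $T$ are written alternately, beginning with $S$. Let $a_1,a_2$ be the numbers of labels in the first two segments of $S$, and let $b_1,b_2$ be those of $T$. We call $(a_1,a_2,b_1,b_2)$ the \emph{shape}. It must satisfy
\[
\varepsilon:=a_1+a_2-b_1-b_2\in\{0,1\}.
\]
The shape is \emph{degenerate} if $a_2=0$ or $b_2=0$.

We number the pieces $1,\dots,n$ in the order in which they are written. The odd pieces belong to $S$, the even pieces belong to $T$, and $n\equiv\varepsilon\pmod 2$. The \emph{middle piece} of a vertex is the one which contains its second header. It has number $2a_1+1$ for $S$ and $2b_1+2$ for $T$. For a nondegenerate shape, both numbers are at most $n-2$.

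\begin{defi}[Free game]
A \emph{free game} is specified by the values of $a_1$, $\min(a_1,b_1)$ and $\varepsilon$, and by whether the shape is to be degenerate. Builder writes the entries of the pieces one at a time. Immediately before the first or second header of a vertex, he also chooses the labels for that segment, one at a time. Each number he plays must exceed all the earlier ones.

Architect makes two announcements. He announces $b_1$ just before Builder chooses the labels for the first segment of $T$. He announces the whole shape the first time that Builder reaches a second segment, just before its labels are chosen. The announcements must agree with each other and with the specification.
\end{defi}

\begin{defi}[Anchored game]
An \emph{anchored game} is specified by integers $1\le d<N$, by two sets of positions strictly between $d$ and $N$, by $\varepsilon$, and by whether the shape is to be degenerate. Both vertices have first header $N$, and the two sets are the labels of their first segments. Builder first writes $d$ leaves common to $S$ and $T$. The rest of the two vertices is then written in alternating pieces as above, and Architect announces the shape the first time that a second segment is reached. The game is \emph{supported by $(N,I)$} if $I$ contains $d$ and both prescribed sets of labels.
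\end{defi}

Every play is finite, so we can define \emph{winning} positions by recursion. A final position is winning if $S$ and $T$ are adjacent. A position with Architect to move is winning if some move leads to a winning position. A position with Builder to move is winning if the set of moves leading to winning positions belongs to $\cU$. A game is winning if its initial position is.

\begin{thm}[Independent sets from games]\label{thm:games}
Suppose that $G$ has no clique of size $m$ and no independent set of type $\W$. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] Some free game is winning.
\item[\rm(b)] There are $N$ and $I_1<I_2$ such that each of $(N,I_1)$ and $(N,I_2)$ supports a winning anchored game.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that (a) and (b) fail. We build a tree of nodes, called \emph{stops}, in stages $t=1,2,\dots$, starting with the empty node. At each stage we extend one stop which is not a vertex to a new stop. We arrange that each such stop is treated infinitely often.

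All labels and entries are chosen one at a time, in increasing order, subject to the following rule. At stage $t$, consider the non-winning positions, in all games, in which Builder is to move, all labels, entries and anchoring data are among the numbers already chosen, and all specified or announced components of the shape are at most $3tm$. There are finitely many such positions. The next number must lead from each of them to a non-winning position. The numbers satisfying this rule form a set in $\cU$.

To extend the empty node at stage $t$, choose $2t$ numbers and split them into $t$-element sets $I_1<I_2$. Then choose a header $N$. As (b) fails, there is $I\in\{I_1,I_2\}$ such that $(N,I)$ supports no winning game. Call $I$ the \emph{reservoir} of this first segment, and write leaves up to position $\min I$.

To extend any other stop, write entries until the next position of a reservoir is reached, or until the vertex is complete. If a second segment begins during stage $t$, choose a reservoir of $tm$ numbers for it, just before its header. Later segments have no reservoir.

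Let $\tau$ be a stop at the first reservoir position of a second segment, created at stage $t$. The vertices constructed above $\tau$ have order type $\w^{tm}$. By Theorem~\ref{thm:EM}, they contain an independent set $X_\tau$ of type $\w^t$. Let $X$ be the union of the sets $X_\tau$. Above a stop at the last reservoir position of a first segment, $X$ has type $\w^\w$. Hence it has type $\w^{\w+(t-1)}$ above a stop obtained from the empty node at stage $t$. Therefore $X$ has type $\W$.

We show that $X$ is independent, which is a contradiction. Take two vertices of $X$ which do not lie in the same $X_\tau$. Their last common stop is empty or ends in the first segment. Their entries after this stop are pairwise distinct. List these entries in increasing order, and divide the list into maximal runs belonging to one vertex. Each run ends at a reservoir position or at the end of its vertex. Take the runs as pieces, and the corresponding reservoir positions as labels. This describes a play of a free game if the common stop is empty, and otherwise a play of an anchored game supported by the chosen pair $(N,I)$.

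The initial position of this play is not winning. A move of Architect never turns a non-winning position into a winning one. Builder's moves occur in the order in which they were chosen in the construction. When he plays a number chosen at stage $t$, every component of the shape known so far is at most $t+tm+1\le3tm$. Indeed, the numbers of labels of the segments already reached are bounded by the sizes of their reservoirs, and the totals for the two vertices differ by at most one. So our rule applies to each of his moves. The final position is therefore not winning, and the two vertices are not adjacent.
\end{proof}

\section{The upper bound}\label{sec:upper}

This section is devoted to the following theorem.

\begin{thm}\label{thm:upper}
For every $k<\w$, $\w^{\w\cdot k}\to(\W,F_{k+1})^2$.
\end{thm}

The proof is by induction on $k$. The cases $k=0,1$ are trivial. For the rest of the section, let $k\ge2$, assume the theorem below $k$, and let $G$ be a graph on $V_k$ with no independent set of type $\W$.

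We shall conduct finitely many plays at once, always keeping them in winning positions. Architect makes a winning move whenever it is his turn. One number may serve as Builder's move in several plays, since $\cU$ is closed under finite intersections.

\subsection{Cloning}

\begin{lem}[Cloning]\label{lem:clone}
Let $l\in\{1,2\}$, and let $\tau$ be a node consisting of $l$ complete segments. Consider finitely many winning positions in which the shape has been announced, the vertex being written has reached $\tau$, and this vertex has no labels in later segments. Then there is a clique of $F_{k-l+1}$ vertices extending $\tau$, each of which, when written by Builder, keeps all these positions winning.
\end{lem}
\begin{proof}
The extensions of $\tau$ which keep all the positions winning form a tree as in Lemma~\ref{lem:type}. Its vertices have type $\w^{\w\cdot(k-l)}$, so the induction hypothesis applies to them.
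\end{proof}

After an application of this lemma, each play concerned splits into finitely many plays, one for each clone. Architect has nothing more to decide in them, and Builder continues them all with the same numbers.

\begin{lem}\label{lem:degenerate}
If some degenerate game is winning, then $G$ has a clique of size $F_{k+1}$.
\end{lem}
\begin{proof}
The shape is announced before either second header is written, and it gives one of the vertices no labels in its second segment. Clone this vertex with $l=1$ and the other one with $l=2$, each when it reaches the appropriate node. We get cliques of sizes $F_k$ and $F_{k-1}$ which are completely joined to each other.
\end{proof}

\subsection{Schedules}

For nondegenerate games, we build three vertices $A,B,C$ by means of three plays: $P$ for $A$ and $B$, $Q$ for $A$ and $C$, and $R$ for $B$ and $C$. A \emph{state} is a triple $(p,q,r)$ giving the number of the current piece in each play. A vertex is \emph{active} in a state if the current pieces of both its plays belong to it. At most one vertex is active.

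\begin{defi}[Schedule]
A \emph{schedule} is a sequence of states in which each step increases one coordinate by one, which ends with the last pieces of the three plays, and which satisfies the following.
\begin{enumerate}
\item[(S1)] Every piece occurring in the sequence is current in some state where its owner is active.
\item[(S2)] For each vertex whose second header is still to be written, its two middle pieces are current in a common state.
\end{enumerate}
\end{defi}

A schedule tells Builder how to play. A \emph{visit} of a vertex is a maximal interval of states in which it is active. During a visit, its two current pieces do not change. By (S1), from one visit to the next the vertex advances to its next piece in one or both of its plays. Builder assigns one label to each such transition, and uses it in exactly those plays in which the piece changes. Transitions before the visit given by (S2) get labels in the first segment, and the others get labels in the second segment. At each visit, Builder extends the vertex up to its next label, or to its end if no label remains. In each play, the pieces are then written in the right order and with the right numbers of labels.

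There is one further requirement, because the shapes are announced only during the plays.
\begin{enumerate}
\item[(S3)] When Builder chooses the labels of a segment, the announcements made so far determine the sequence of transitions assigned to that segment.
\end{enumerate}

The segments after the second lie in the last pieces of both plays of a vertex. Builder can therefore apply Lemma~\ref{lem:clone} with $l=2$ to each of $A$, $B$ and $C$. Thus, if three winning plays can be scheduled subject to (S1)--(S3), then $G$ has a clique of size $3F_{k-1}$.

We write $p\up x$ for the instruction to increase $p$ step by step until it equals $x$, and similarly for $q$ and $r$. The following remark is all that is needed to check (S1). If the current piece of $Q$ belongs to $A$ and that of $R$ belongs to $B$, then every piece of $P$ that is reached satisfies (S1). The current pieces of $Q$ and $R$ satisfy it as soon as $p$ is at a piece of $A$ and of $B$, respectively. The same holds with the plays permuted.

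\begin{lem}\label{lem:free}
If some nondegenerate free game is winning, then $G$ has a clique of size $3F_{k-1}$.
\end{lem}
\begin{proof}
Play the game three times, with $(S,T)$ equal to $(A,B)$, $(A,C)$ and $(B,C)$. Then $A$ is active when $p$ and $q$ are odd, $B$ when $p$ is even and $r$ is odd, and $C$ when $q$ and $r$ are even. The middle piece of $S$ has the same odd number $i$ in all three plays. Let $j_P,j_Q,j_R$ be the numbers of the middle pieces of $T$, and let $n_P,n_Q,n_R$ be the numbers of pieces. The latter have the same parity. Condition (S2) asks for states with
\[
(p,q)=(i,i),\qquad (p,r)=(j_P,i),\qquad (q,r)=(j_Q,j_R).
\]
We start from $(1,1,1)$.

\smallskip\noindent\textbf{Case I: $a_1\le b_1$.} Then $i<j_P,j_Q,j_R$. Use
\[
\bigl[\,p\up2,\ q\up2,\ r\up i-1,\ p\up3,\ q\up i,\ r\up i\,\bigr],
\]
\[
p\up j_P,\quad q\up i+1,\quad r\up j_R,\quad p\up j_P+1,\quad q\up j_Q,
\]
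where the bracket is omitted if $i=1$. The first two states required by (S2) occur during $p\up j_P$, and the third occurs at the end.

\smallskip\noindent\textbf{Case II: $b_1<a_1$.} Then $b_1$ is part of the specification, so $j_P=j_Q=j_R=j<i$. Use
\[
p\up2,\quad q\up2,\quad\bigl[\,r\up j,\ p\up3,\ q\up j,\ p\up4\,\bigr],
\]
\[
r\up i,\quad q\up j+1,\quad p\up i,\quad r\up i+1,\quad q\up i,
\]
where the bracket is omitted if $j=2$. A state with $q=r=j$ occurs in the bracket, or during $r\up i$ if $j=2$. A state with $(p,r)=(j,i)$ occurs during $p\up i$, and $p=q=i$ holds at the end.

\smallskip
In both cases, nondegeneracy shows that we have reached a state $(p_0,q_0,r_0)$ with $p_0<n_P$ odd, $r_0<n_R$ even, and $q_0\le n_Q-2$. We finish with
\begin{align*}
&q\up n_Q-1,\quad r\up r_0+1,\quad p\up n_P,\quad q\up n_Q,\quad r\up n_R&&\text{if }\varepsilon=0,\\
&q\up n_Q-1,\quad p\up p_0+1,\quad r\up n_R,\quad q\up n_Q,\quad p\up n_P&&\text{if }\varepsilon=1.
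\end{align*}
During $q\up n_Q-1$, the coordinate $q$ takes values of both parities, so the pieces $p_0$ and $r_0$ satisfy (S1). For all other pieces, (S1) follows directly from the remark before the lemma.

It remains to check (S3). The transitions of a vertex are determined by the relative order of the steps in its own two plays, and the target of each instruction depends only on the shape of the play that it moves. Both shapes are known when the labels of the second segment are chosen. For the first segment, the transitions of $A$ depend only on $i$ and, in Case II, on $j$. Those of $B$ depend only on $i$ and $j_P$, and those of $C$ only on $i$, $j_Q$ and $j_R$. In each instance these numbers are specified or announced before the labels are chosen.
\end{proof}

\begin{lem}\label{lem:anchored}
Suppose that $I_1<I_2$ and that $(N,I_1)$ and $(N,I_2)$ support winning nondegenerate games $\Gamma$ and $\Gamma'$, respectively. Then $G$ has a clique of size $3F_{k-1}$.
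\end{lem}
\begin{proof}
Both $P$ and $Q$ will be plays of $\Gamma$. The vertex $A$ takes the role whose middle piece comes first. The vertices $B$ and $C$ take the other role, whose middle piece has number $j$, say. The play $R$ is a play of $\Gamma'$, with the roles assigned so that $B$ is completed before $C$. These assignments are determined by the specifications.

At first we keep $B$ and $C$ equal. Their leaves count as moves in $P$ and $Q$, and also as common leaves in $R$. The plays $P$ and $Q$ are identical until $A$ reaches its second segment, so Architect can announce the same shape in both. Let it have $n$ pieces. The labels of $A$ which end pieces before the $j$-th are used in both plays, and its remaining labels are assigned by the schedule below. Thus the two plays have the same pieces $1,\dots,j-1$.

Since $I_1<I_2$, the common part of $R$ is not finished when piece $j$ begins. Builder finishes it inside that piece. We are then in the state $(j,j,1)$. Let $n'$ be the number of pieces of $R$. Piece $n'-1$ is the last piece of $B$, and the pieces $n'-2$ and $n'$ belong to $C$. If piece $n$ of $\Gamma$ belongs to $A$, use
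\[
r\up n'-1,\quad q\up j+1,\quad p\up n-1,\quad r\up n',\quad p\up n,\quad q\up n.
\]
Otherwise, use
\[
r\up n'-2,\quad p\up j+1,\quad q\up n-1,\quad r\up n'-1,\quad p\up n,\quad q\up n,\quad r\up n'.
\]
Since $j\le n-2$, (S1) holds by the same remark as before. The middle pieces of $R$ have numbers at most $n'-2$. They are reached during the first instruction, while $p=q=j$, which gives (S2). In particular, the transitions of $B$ and $C$ before their second headers concern only $R$, and they take place at the labels prescribed by $\Gamma'$.

Finally, the transitions of $A$ depend only on the shape of $P$, which is known when $A$ reaches its second segment. Those of $B$ and $C$ depend only on the shapes of $P$ and $R$, which are known when they reach theirs. So (S3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $G$ has no clique of size $F_{k+1}$. By Lemma~\ref{lem:degenerate}, every winning game is nondegenerate. By Theorem~\ref{thm:games}, one of Lemmas~\ref{lem:free} and~\ref{lem:anchored} applies. Hence $G$ has a clique of size $3F_{k-1}\ge F_k+F_{k-1}=F_{k+1}$, a contradiction.
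\end{proof}

\section{The lower bounds}\label{sec:lower}

We use pullbacks of graphs, in the manner of the pinning arguments of~\cite{Sp,GL}. In the pullback along a map $\pi$, two points are adjacent if their images are. Passing to a pullback does not increase the clique number.

\begin{lem}\label{lem:gap}
If $\w^{\w\cdot k}\not\to(\W,m)^2$, then $\gamma\not\to(\W,m)^2$ for every $\gamma<\w^{\w\cdot(k+1)}$.
\end{lem}
\begin{proof}
It suffices to treat $\gamma=\w^{\w\cdot k}\cdot\w^n$ with $n$ finite. This is a sum of $\w^n$ copies of $\w^{\w\cdot k}$. Pull back a counterexample along the projection onto one copy. Let $X\subseteq\gamma$ have type $\W$. For every $l$, some copy meets $X$ in type at least $\w^{\w+l}$, since otherwise $X$ would have type at most $\w^{\w+l+n}$. So the projection of $X$ has type at least $\W$, and it contains an edge.
\end{proof}

For a vertex $S$, let $h_l(S)$ be its $l$-th header and $e(S)$ its last entry.

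\begin{prop}\label{prop:exp}
For $k\ge2$, $\w^{\w\cdot k}\not\to(\W,2^{k-1}+1)^2$.
\end{prop}
\begin{proof}
Let $\pi(S)=(h_1(S),\dots,h_k(S),e(S))$. This maps $V_k$ to the increasing $(k+1)$-tuples, whose lexicographic order has type $\w^{k+1}$. By Theorem~\ref{thm:Nosal}, it is enough to show that $\pi(X)$ has type at least $\w^3$ whenever $X$ has type $\W$.

Take $i<j$ from Lemma~\ref{lem:structure}. A node of $D_j(X)$ fixes the first $j$ coordinates and leaves the last one unbounded, so it contributes type at least $\w$. A node of $D_iD_j(X)$ fixes the first $i$ coordinates and has extensions in $D_j(X)$ with unbounded $j$-th header, so it contributes type at least $\w^2$. The $i$-th header is unbounded on these nodes, which gives type at least $\w^3$.
\end{proof}

For $k=3$, a different graph shows that Theorem~\ref{thm:upper} is sharp.

\begin{prop}\label{prop:four}
$\w^{\w\cdot3}\not\to(\W,4)^2$.
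\end{prop}
\begin{proof}
Join $S,T\in V_3$ with $e(S)<e(T)$ if one of the following holds.
\begin{enumerate}
\item[(1)] $h_2(S)<h_1(T)<h_3(S)$ and $e(S)<h_2(T)$.
\item[(2)] $h_1(S)=h_1(T)$ and $h_3(S)<h_2(T)<e(S)<h_3(T)$.
\item[(3)] $h_3(S)<h_1(T)$, the two vertices have no common entry, their entries form exactly six alternating runs $S,T,S,T,S,T$, and $h_3(T)$ lies in the fourth run.
\end{enumerate}
Every edge satisfies $h_1(S)\le h_1(T)$ and $h_3(S)<h_2(T)$. It is of kind (1), (2) or (3) according as $e(S)$ lies below, inside or above the interval $[h_2(T),h_3(T)]$.

Suppose that $A,B,C,D$ form a clique, listed by increasing last entry. Their intervals $[h_2,h_3]$ are disjoint and occur in this order. Assume first that $AB$ is of kind (1) or (2). Then $e(A)<h_2(C)$, so $AC$ and $AD$ are of kind (1). Hence $h_1(C)$ and $h_1(D)$ are below $h_3(A)<h_2(B)$. It follows that $BC$ and $BD$ are both of kind (2). This puts $e(B)$ in two disjoint intervals, which is impossible.

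So $AB$ is of kind (3), and $h_3(A)<h_1(B)\le h_1(D)$. Then $AD$ is of kind (3), so $e(A)>h_3(D)$, and therefore all six edges are of kind (3). By the edge $AC$, the vertex $A$ has an entry $x$ with $h_1(C)<x<h_3(C)$. Since $x>h_3(B)$, this entry lies in the fifth run of the pair $AB$. Thus $B$ has no entry between $x$ and $e(A)$. But by the edge $BD$, it has an entry $y$ with
\[
x<h_3(C)<h_1(D)<y<h_3(D)<e(A).
\]
This contradiction shows that there is no clique of size $4$.

Now let $X\subseteq V_3$ have type $\W$, and take $i<j$ from Lemma~\ref{lem:structure}. We can write a member of $X$ with arbitrarily large $i$-th header, pausing once in segment $i$ and twice in segment $j$. After each pause, we can resume above all numbers written so far. We produce adjacent $S,T\in X$ as follows.

If $(i,j)=(1,2)$, write $S$ up to a pause in segment $2$. Start $T$ above it and pause in segment $1$. Finish $S$, then finish $T$. This is an edge of kind (1).

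If $j=3$ and the first header is unbounded on $D_iD_3D_3(X)$, write $S$ up to its first pause in segment $3$. Start $T$ above it and pause in segment $i$. Continue $S$ to its second pause in segment $3$, and continue $T$ to a pause in segment $3$. Finish $S$, then finish $T$. This is an edge of kind (3).

In the remaining case $(i,j)=(2,3)$, and the second header is unbounded on the nodes of $D_2D_3D_3(X)$ with some fixed first header. Starting from such a node, write $S$ up to a pause in segment $3$. Begin $T$ with another such node, with $h_2(T)>h_3(S)$. Finish $S$, then finish $T$. This is an edge of kind (2).
\end{proof}

We can now assemble the main theorem.

\begin{cor}\label{cor:main}
For every $m\ge2$, $R(\W,m)=\w^{\w\cdot k(m)}$ for an integer $k(m)$ satisfying
$1+\log_2m\le k(m)\le\min\{k:F_{k+1}\ge m\}$. Moreover,
\[
R(\W,3)=\w^{\w\cdot3}\qquad\text{and}\qquad R(\W,4)=R(\W,5)=\w^{\w\cdot4}.
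\]
\end{cor}
\begin{proof}
Let $k(m)$ be the least $k$ with $\w^{\w\cdot k}\to(\W,m)^2$. It exists by Theorem~\ref{thm:upper}, and clearly $k(m)\ge2$. Lemma~\ref{lem:gap} gives $R(\W,m)=\w^{\w\cdot k(m)}$. The two inequalities follow from Proposition~\ref{prop:exp} and Theorem~\ref{thm:upper}. Since $F_4=3$ and $F_5=5$, they give $k(3)=3$ and $k(4)\le k(5)\le4$. Finally, $k(4)\ge4$ by Proposition~\ref{prop:four}.
\end{proof}

\section{Open questions}

By Propositions~\ref{prop:exp} and~\ref{prop:four}, the Fibonacci number in Theorem~\ref{thm:upper} cannot be increased for $k=2$ or $k=3$. For $k=4$, the best possible clique size lies between $5$ and $8$.

\begin{question}
Does $\w^{\w\cdot4}\to(\W,6)^2$ hold? What is $k(m)$ in general?
\end{question}

Our schedules use the fact that a segment has only one level of structure. For the next limit exponent of the same form, Theorem~\ref{thm:EM} gives $\w^{\w^2\cdot4}\to(\w^{\w^2\cdot2},3)^2$.

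\begin{question}
Does $\w^{\w^2\cdot3}\to(\w^{\w^2\cdot2},3)^2$ hold?
\end{question}

The results of this paper do not decide whether $\w^{\w^3}$ is a partition ordinal (see~\cite{Sc,TC}).

\end{document}
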